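\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\ii}{\sqrt{-1}}
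\newcommand{\Knum}{K_{\mathrm{num}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Bl}{Bl}

\title[Stability conditions via mass of stable objects]
{Stability conditions on Calabi--Yau varieties via mass of stable objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety with globally generated canonical bundle, for instance a Calabi--Yau variety of any dimension. We show that the mass map of Bapat--Deopurkar--Licata is injective on the whole of $\Stab(X)/\bC$. On the components with a mass-Hom bound, it is a homeomorphism onto a closed subset for the Hilbert projective metric. We also determine the fibers of the mass map for an arbitrary triangulated category. For numerical stability conditions on any smooth projective variety, they are convex polyhedra.
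\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
A hyperbolic structure on a surface is determined by the lengths of the simple closed curves. So is the flat metric of a quadratic differential \cite{DLR}. Bapat--Deopurkar--Licata \cite{BDL} took this as a model for the space $\Stab(\mcD)$ of Bridgeland stability conditions on a triangulated category $\mcD$. Lengths are replaced by masses, and their Thurston compactification is the closure of the image of the \emph{mass map}
\begin{equation}\label{eq:intro}
\bP m\colon \Stab(\mcD)/\bC\to \bP^{\mcS},\qquad [\sigma]\mapsto [(m_\sigma(E))_{E\in\mcS}].
\end{equation}
For a general category, they suggest that the role of curves be played by the objects which are stable for some stability condition. In this article, $\mcS$ is any set of isomorphism classes of non-zero objects containing all of these.

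Kikuta--Koseki--Ouchi \cite[Question 1.1]{KKO25} asked for which categories (\ref{eq:intro}) is an embedding. The first difficulty is injectivity. Mass forgets the phases, and for $\bP^1$ they cannot be recovered \cite{KKO24}. Injectivity was proved for curves of positive genus in \cite{KKO24}, and for the distinguished component of a K3 surface in \cite{KKO25}. Both proofs depend on a detailed knowledge of the stability manifold, which is unavailable for most varieties of higher dimension. Our first result needs no such knowledge.

\begin{thm}[Theorem \ref{thm:inj}]\label{thm:A}
Let $X$ be a smooth projective variety whose canonical bundle is globally generated. Then the mass map is injective on $\Stab(X)/\bC$. Moreover, if $r=\dim_\bC\Stab(X)$, then near every point the ratios of the masses of $2r-1$ suitable stable objects are real analytic coordinates on $\Stab(X)/\bC$.
\end{thm}

This applies to all Calabi--Yau, hyperk\"ahler and abelian varieties, and to all smooth complete intersections in projective space which are not Fano. It concerns all connected components of $\Stab(X)$ at once.

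For the continuity of the inverse, we use the Hilbert projective metric on the positive part $\bP^\mcS_{>0}$ of $\bP^\mcS$. Its pull-back is
\begin{equation}\label{eq:dm}
d_m(\sigma,\tau)=\log\sup_{E,F\in\mcS}\frac{m_\tau(E)\,m_\sigma(F)}{m_\sigma(E)\,m_\tau(F)}\in[0,\infty],
\end{equation}
the counterpart of the symmetrized Thurston metric \cite{Thu} on Teichm\"uller space. Let $\Stab^{\mathrm{mH}}(X)$ be the union of the components of $\Stab(X)$ which satisfy the mass-Hom bound of Halpern-Leistner--Robotis (Definition \ref{def:mH}). Every smooth projective variety has numerical stability conditions of this kind \cite{Li,LLL,Che}.

\begin{thm}[Theorem \ref{thm:emb}]\label{thm:B}
Let $X$ be as in Theorem \ref{thm:A}. Then $d_m$ is a complete generalized metric on $\Stab^{\mathrm{mH}}(X)/\bC$, and it induces the usual topology. Hence $\bP m$ maps $\Stab^{\mathrm{mH}}(X)/\bC$ homeomorphically onto a closed subset of $\bP^\mcS_{>0}$ with its Hilbert metric.
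\end{thm}

Both theorems rest on a description of the fibers of (\ref{eq:intro}) which holds in every triangulated category. Fix $\sigma=(Z,\mcP)$. We divide the $\sigma$-stable objects into \emph{blocks}, by identifying an object with its shifts, and by identifying three stable objects whenever they form an exact triangle. For blocks $b\neq c$, let $g(b,c)$ be the infimum of $\phi(B)-\phi(A)$ over the non-zero morphisms $A\to B$ with $A\in b$ and $B\in c$.

\begin{thm}[Theorem \ref{thm:fiber} and Corollary \ref{cor:polyhedron}]\label{thm:C}
For any $\mcD$ and $\sigma$, the group $K_0(\mcD)$ is the direct sum of the subgroups generated by the blocks. Write $Z=\sum_b Z_b$ accordingly. The fiber of $\bP m$ through $[\sigma]$ is parametrized by the families of real numbers $(\delta_b)$, up to a common translation, such that
\[
\delta_b-\delta_c\leq g(b,c)-1\qquad(b\neq c)
\]
and such that $\sum_b e^{\ii\pi\delta_b}Z_b$ factors through the lattice defining $\Stab(\mcD)$.

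If $\mcD=D^b(X)$ for a smooth projective variety $X$ and the lattice is $\Knum(X)$, the last condition is automatic. Every fiber is then a convex polyhedron of dimension less than $\rk\Knum(X)$.
\end{thm}

We prove Theorem \ref{thm:A} by showing that there is only one block when $\omega_X$ is globally generated. Some hypothesis on $X$ is necessary: injectivity fails for projective bundles and for blow-ups (Proposition \ref{prop:sod}). Theorem \ref{thm:C} also gives injectivity for every indecomposable $2$-Calabi--Yau category (Corollary \ref{cor:cy2}).

\subsection{Relation with other works}
It is shown in \cite{BDL} that the mass determines the stable objects, and that two different $q$-deformations of the mass together determine a point of $\Stab(\mcD)/\bC$. Halpern-Leistner--Robotis \cite{HLR26} embed $\Stab(\mcD)$ using measures which record masses together with phases. For the undeformed mass alone, injectivity is proved in \cite{BDL} for the $2$-Calabi--Yau categories of connected quivers, and in \cite{KKO24,KKO25} in the cases recalled above. See also \cite{Deo} for generic analytic K3 surfaces. The theorem of \cite{KKO25} uses only spherical objects, so it is not a formal consequence of Theorem \ref{thm:A}.

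The idea of reading off phases from the side lengths of a triangle is already used in \cite{BDL,KKO24}. What we add is that there are always enough triangles of stable objects. The geometric step is an analogue for hearts of the theorem of Kawatani--Okawa \cite{KO}, by which $D^b(X)$ has no non-trivial semiorthogonal decomposition when $\omega_X$ is globally generated. It uses the t-structures of Abramovich--Polishchuk \cite{AP,Pol}, and an argument with Hochschild homology modeled on Abouzaid's generation criterion \cite{Abo}.

\subsection{Future directions}
The closure in \cite{BDL} is taken in the topology of pointwise convergence, which is coarser than that of the Hilbert metric. For this topology, Theorem \ref{thm:A} gives a continuous injection, hence an embedding of every compact subset. We do not prove that it is a global embedding, and that form of \cite[Question 1.1]{KKO25} is not settled here. We also do not know whether Theorem \ref{thm:B} holds without the mass-Hom bound, or whether spherical objects suffice in Theorem \ref{thm:A} for a simply connected Calabi--Yau threefold.

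\begin{NaC}
~
\begin{itemize}
\item Varieties are irreducible and defined over $\bC$. Functors between their bounded derived categories $D^b(X)$ are derived, and $\Stab(X)\coloneqq\Stab(D^b(X))$.
\item Triangulated categories are essentially small and non-zero.
\item A \emph{filtration} of $E$ with \emph{factors} $F_1,\dots,F_k$ is a sequence $0=E_0\to\cdots\to E_k=E$ with exact triangles $E_{i-1}\to E_i\to F_i$.
\item We put $\hom^*(E,F)\coloneqq\sum_i\dim\Hom(E,F[i])$.
\item For $z,w\in\bC$, we put $z\times w\coloneqq\Im(\bar z w)$.
\end{itemize}
\end{NaC}

\section{Bridgeland stability conditions}

\subsection{Stability conditions on triangulated categories}
Let $\mcD$ be a triangulated category. Fix a surjection $v\colon K_0(\mcD)\to\Lambda$ onto a free abelian group of finite rank, and a norm on $\Lambda\otimes\bR$. We use the terminology of \cite{Bri}.

\begin{dfn}
A \emph{stability condition} $\sigma=(Z,\mcP)$ consists of a homomorphism $Z\colon\Lambda\to\bC$ and a slicing $\mcP$ such that, for some $C>0$,
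\[
Z(E)\in\bR_{>0}\,e^{\ii\pi\phi},\qquad \|v(E)\|\leq C|Z(E)|\qquad(0\neq E\in\mcP(\phi)).
\]
We call $C$ a \emph{support constant} of $\sigma$.
\end{dfn}

The second condition has the following consequence:
\begin{equation}\label{eq:finite}
\{Z(E): E\text{ semistable},\ |Z(E)|\leq R\}\text{ is finite for every }R>0.
\end{equation}
Each $\mcP(\phi)$ is an abelian category of finite length, and its simple objects are the \emph{stable} objects of phase $\phi$. Refining the Harder--Narasimhan filtration of $E\neq0$, we get a \emph{stable filtration}, that is, one with stable factors $F_1,\dots,F_k$ of non-increasing phases. These \emph{stable factors} are unique up to order, and the maps $F_1\to E$ and $E\to F_k$ are non-zero. We write $\phi^+(E)$ and $\phi^-(E)$ for the phases of $F_1$ and $F_k$. The \emph{mass} of $E$ is
\[
m_\sigma(E)\coloneqq\sum_i|Z(F_i)|,\qquad m_\sigma(0)\coloneqq0.
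\]
We have $|Z(E)|\leq m_\sigma(E)$ and $\|v(E)\|\leq Cm_\sigma(E)$. By (\ref{eq:finite}), $m_\sigma$ takes finitely many values in each bounded interval.

The \emph{degree} of a morphism $A\to B$ of stable objects is $\phi(B)-\phi(A)$. A non-zero such morphism is an isomorphism or has positive degree.

The topology of the set $\Stab(\mcD)$ of stability conditions is induced by the generalized metric
\[
d(\sigma,\tau)\coloneqq\sup_{E\neq0}\max\left\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ \left|\log\frac{m_\tau(E)}{m_\sigma(E)}\right|\right\},
\]
and $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(\Lambda,\bC)$ \cite{Bri,Bay}. The group $\bC$ acts on $\Stab(\mcD)$ by rescaling all masses and adding a constant to all phases. We call the second operation a \emph{rotation}.

\subsection{Mass and stability}
For every exact triangle $A\to E\to B$, we have
\begin{equation}\label{eq:triangle}
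m_\sigma(E)\leq m_\sigma(A)+m_\sigma(B),
\end{equation}
see \cite[Proposition 3.3]{Ike} and \cite{HLR26}. The first assertion below is due to \cite{BDL}.

\begin{lem}\label{lem:stable}
An object $E\neq0$ is $\sigma$-stable if and only if (\ref{eq:triangle}) is strict for all exact triangles with $A,B\neq0$. In this case, $E$ is $\tau$-stable for all $\tau$ near $\sigma$.
\end{lem}
\begin{proof}
If $E$ is not stable, the first step of a stable filtration gives equality. Conversely, suppose that $E$ is stable of phase $\phi$ and that equality holds. Then $|Z(A)+Z(B)|=m_\sigma(A)+m_\sigma(B)$, so all stable factors of $A$ and $B$ have phases in $\phi+2\bZ$. Hence $A$ and $B$ have no odd cohomology with respect to the heart $\mcP((\phi-1,\phi])$. The long exact sequence shows that $0\to A\to E\to B\to0$ is exact in $\mcP(\phi)$, so $A$ or $B$ is zero.

Since the values of $m_\sigma$ are discrete, for stable $E$ there is $\kappa>1$ with $m_\sigma(A)+m_\sigma(B)\geq\kappa\, m_\sigma(E)$ whenever $A,B\neq0$. The inequality therefore stays strict for $\tau$ near $\sigma$.
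\end{proof}

We need the deformation theorem in a uniform form.

\begin{lem}\label{lem:deform}
Let $\sigma_n=(Z_n,\mcP_n)$ be stability conditions with a common support constant, and suppose that $Z_n\to Z$. For $n\gg0$ there are $\tau_n\in\Stab(\mcD)$ with central charge $Z$ such that $d(\sigma_n,\tau_n)\to0$.
\end{lem}
\begin{proof}
There are $\epsilon_n\to0$ such that, for $n\gg0$, we have $|Z(E)-Z_n(E)|<\sin(\pi\epsilon_n)|Z_n(E)|$ for all $\sigma_n$-semistable $E$. By (\ref{eq:finite}), $\mcP_n(I)$ has finite length for every interval $I$ of length less than one, so \cite[Theorem 7.1]{Bri} applies with a constant $\epsilon_0$ independent of $n$. It gives a slicing $\mcQ_n$ compatible with $Z$, at distance less than $\epsilon_n$ from $\mcP_n$. Put $\tau_n=(Z,\mcQ_n)$. Project the central charges of the Harder--Narasimhan factors of a semistable object to the direction of its phase. This gives
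\begin{align*}
\cos(\pi\epsilon_n)\,m_{\tau_n}(E)&\leq(1+\sin\pi\epsilon_n)\,m_{\sigma_n}(E)&&\text{for $\sigma_n$-semistable $E$,}\\
(\cos\pi\epsilon_n-\sin\pi\epsilon_n)\,m_{\sigma_n}(E)&\leq m_{\tau_n}(E)&&\text{for $\tau_n$-semistable $E$.}
\end{align*}
The second inequality provides a support constant for $\tau_n$. Both extend to all objects by (\ref{eq:triangle}).
\end{proof}

\subsection{Stability conditions and infinite dimensional projective spaces}
Let $\mcS$ be as in the introduction. The map $\bP m$ takes values in $\bP^\mcS_{>0}\coloneqq\bR_{>0}^\mcS/\bR_{>0}$. The \emph{Hilbert metric} on this set is the generalized metric
\[
([x],[y])\mapsto\sup_E\log(y_E/x_E)-\inf_E\log(y_E/x_E).
\]
By (\ref{eq:triangle}), an inequality $m_\tau\leq c\,m_\sigma$ holds on all objects once it holds on the $\sigma$-stable ones. Therefore $d_m$ does not depend on $\mcS$, and neither do the fibers of $\bP m$. From now on we take $\mcS$ to consist of all non-zero objects. Note that $d_m\leq2d$.

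\subsection{Generators of derived categories}\label{sec:gen}
Let $X$ be a smooth projective variety, and let $p,q\colon X\times X\to X$ be the projections. We put $M\boxtimes N\coloneqq p^*M\otimes q^*N$ and $\Phi_K(E)\coloneqq p_*(K\otimes q^*E)$. A collection of objects \emph{split-generates} a category if no proper thick subcategory contains it. Any $\dim X+1$ consecutive powers of a very ample line bundle split-generate $D^b(X)$ \cite[Theorem 4]{Orl}. An exterior product of two split generators of $D^b(X)$ split-generates $D^b(X\times X)$ \cite[Lemma 3.4.1]{BvdB}.

\begin{lem}\label{lem:generation}
Let $G$ be a split generator of $D^b(X)$. There is an integer $N$ such that every object $E$ is a direct summand of an object having a filtration with $N$ factors, each of which is a shift of $\RHom(G,E)\otimes G$.
\end{lem}
\begin{proof}
The structure sheaf $\mcO_\Delta$ of the diagonal is a direct summand of an object with a finite filtration by shifts of $G\boxtimes G^\vee$. Apply the corresponding functors to $E$.
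\end{proof}

\section{Fibers of $\bP m$}

\subsection{Overview}
In this section, $\mcD$ is arbitrary and $\sigma=(Z,\mcP)\in\Stab(\mcD)$.

\begin{dfn}
A \emph{stable triangle} is an exact triangle $A\to B\to C\to A[1]$ of stable objects. Consider the smallest equivalence relation on isomorphism classes of stable objects for which $E\sim E[1]$, and $A\sim B\sim C$ for each stable triangle. Its classes are the \emph{blocks} of $\sigma$, and $\Bl(\sigma)$ denotes the set of blocks.
\end{dfn}

Stable objects are indecomposable, so no morphism in a stable triangle is zero or invertible. It follows that
\begin{equation}\label{eq:order}
\phi(A)<\phi(B)<\phi(C)<\phi(A)+1.
\end{equation}
For a block $b$ and an object $E$, let $p_b(E)\in K_0(\mcD)$ be the sum of the classes of the stable factors of $E$ which lie in $b$, and put $Z_b(E)\coloneqq Z(p_b(E))$. For $b\neq c$, let $g(b,c)$ be the infimum of the degrees of non-zero morphisms from objects of $b$ to objects of $c$, where $\inf\emptyset=\infty$.

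\begin{thm}\label{thm:fiber}
The $p_b$ define the projections of a direct sum decomposition of $K_0(\mcD)$. The stability conditions $\tau$ with $m_\tau=m_\sigma$ correspond bijectively to the functions $\delta\colon\Bl(\sigma)\to\bR$ such that
\begin{enumerate}
\item $\delta_b-\delta_c\leq g(b,c)-1$ for all $b\neq c$,
\item $Z_\delta\coloneqq\sum_be^{\ii\pi\delta_b}Z_b$ factors through $\Lambda$.
\end{enumerate}
The stability condition $\sigma_\delta$ attached to $\delta$ has central charge $Z_\delta$ and the same stable objects as $\sigma$. An object $E\in b$ has $\sigma_\delta$-phase $\phi(E)+\delta_b$.
\end{thm}

Rotations add a constant to $\delta$, so this gives the first part of Theorem \ref{thm:C}. We proceed as follows.
\begin{enumerate}
\item In Section \ref{sec:straighten}, we describe elementary moves which turn a filtration with stable factors into a stable filtration.
\item In Section \ref{sec:links}, we use them to show that a non-zero morphism of degree less than one cannot join two different blocks.
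\item In Section \ref{sec:phases}, we recover the phase differences inside a block from the masses, and we rotate the blocks separately.
\end{enumerate}

\subsection{Straightening filtrations}\label{sec:straighten}
A \emph{link} is a non-zero morphism of stable objects with degree in $(0,1)$. Let $\mcA=\mcP((0,1])$. A \emph{chain} of $E\in\mcA$ is a filtration $0=E_0\subset\cdots\subset E_k=E$ in $\mcA$ with stable factors $F_i=E_i/E_{i-1}$. Its \emph{weight} is
\[
w\coloneqq\sum_{i<j}Z(F_i)\times Z(F_j).
\]
Suppose that $\phi(F_i)<\phi(F_{i+1})$. The object $Y=E_{i+1}/E_{i-1}$ is the cone of a morphism $h\colon F_{i+1}[-1]\to F_i$, which is either zero or a link. The \emph{move} at $i$ replaces $E_{i-1}\subset E_i\subset E_{i+1}$ by the preimage of a stable filtration of $Y$. When $h=0$, it interchanges the two factors. The \emph{size} of the move is $Z(F_i)\times Z(F_{i+1})>0$.

\begin{lem}\label{lem:moves}
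A move lowers the weight by at least its size. Every sequence of moves is finite, and a chain admitting no move is a stable filtration.
\end{lem}
\begin{proof}
Let $Y_1,\dots,Y_l$ be the stable factors of $Y$. The move replaces the term $Z(F_i)\times Z(F_{i+1})$ of $w$ by $\sum_{s<t}Z(Y_s)\times Z(Y_t)\leq0$. The sum of the other terms is unchanged.

The phases of the $Y_s$ lie between $\phi(F_i)$ and $\phi(F_{i+1})$. So along a sequence of moves, all phases stay in a fixed interval $[\alpha,1]$ with $\alpha>0$. As $\sum_jZ(F_j)=Z(E)$, the sum $\sum_j|Z(F_j)|$ stays bounded. By (\ref{eq:finite}), the weight can take only finitely many values, which proves the second assertion. The last one holds by definition.
\end{proof}

\subsection{Links and blocks}\label{sec:links}
The next statement is the key to this section.

\begin{prop}\label{prop:link}
Let $f\colon A\to B$ be a link. Then $A$, $B$ and all stable factors of $\Cone(f)$ lie in one block. In particular, $g(b,c)\geq1$ for $b\neq c$.
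\end{prop}
\begin{proof}
Let $T(f)\subset\bC$ be the Euclidean triangle with vertices $0,Z(A),Z(B)$. By (\ref{eq:finite}), only finitely many perimeters of such triangles lie below a given bound. We argue by induction on the perimeter. Put $C=\Cone(f)$, with stable factors $C_1,\dots,C_k$. If $k=1$, we have a stable triangle and there is nothing to prove. Assume that $k\geq2$.

After a rotation, $\phi(B)=0$, and $A'\coloneqq A[1]$ has phase $a\in(0,1)$. The phases of the $C_i$ lie in $[0,a]$. Suppose that $\phi(C_k)=0$. Since $\Hom(A',C_k)=0$, the composite $B\to C\to C_k$ is non-zero, hence invertible. This forces $f=0$, a contradiction. Therefore $C\in\mcA$, and
\[
0\to C\to A'\to B[1]\to0
\]
is exact in $\mcA$. We obtain a chain of $A'$ with factors $C_1,\dots,C_k,B[1]$. Apply moves for as long as possible. Since $A'$ is stable, we end with the chain $0\subset A'$, of weight zero. We show that every link $h$ used in these moves has a smaller perimeter than $f$.

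Let $T$ be the translate of $T(f)$ with vertices $0,Z(C),Z(A')$. It is defined by
\[
\Im z\leq\Im Z(A'),\qquad z\times Z(A')\geq0,\qquad Z(C)\times z\geq0.
\]
We claim that $Z(E_j)\in T$ for every member $E_j$ of each of our chains. The first two inequalities hold for all subobjects of $A'$, by stability. The third holds for the initial chain, because the phases of the $C_i$ are non-increasing. Consider a move at $i$, and a step $Y'\subset Y$ of the stable filtration of $Y=E_{i+1}/E_{i-1}$. We have $\Im Z(Y)>0$, $0\leq\Im Z(Y')\leq\Im Z(Y)$ and $Z(Y)\times Z(Y')\geq0$. Hence
\[
Z(Y')=tZ(Y)-s\qquad\text{with }t\in[0,1],\ s\in\bR_{\geq0}.
\]
Each new vertex is thus obtained by subtracting some $s\geq0$ from a point of the segment joining $Z(E_{i-1})$ and $Z(E_{i+1})$. Since $Z(C)\times(-s)=s\,\Im Z(C)\geq0$, the third inequality persists. This proves the claim.

The initial weight is at most $Z(C)\times Z(B[1])=2\area(T)$. The first move has size $Z(C_k)\times Z(B[1])$, which is less than $2\area(T)$ because $k\geq2$. By Lemma \ref{lem:moves}, the sizes of all moves add up to at most $2\area(T)$. So every move has size less than $2\area(T)$.

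If a move at $i$ uses a link $h$, then $T(h)$ is congruent to the triangle with vertices $Z(E_{i-1}),Z(E_i),Z(E_{i+1})$, whose area is half the size of the move. This triangle is a proper subset of $T$, so it has a strictly smaller perimeter.

By the induction hypothesis, no move changes the set of blocks in which the factors of the chain lie. At the end, this set consists of the block of $A'$. Therefore $C_1,\dots,C_k$ and $B[1]$ lie in that block.
\end{proof}

For a block $b$, let $\mcD_b\subset\mcD$ be the full subcategory of objects all of whose stable factors lie in $b$. Clearly $\mcD_b\cap\mcD_c=0$ for $b\neq c$.

\begin{cor}\label{cor:serre}
The $p_b$ induce orthogonal idempotents of $K_0(\mcD)$ whose sum is the identity. Each $\mcD_b$ is thick, and it intersects every heart $\mcP((t,t+1])$ in a Serre subcategory.
\end{cor}
\begin{proof}
Let $0\to E'\to E\to E''\to0$ be exact in $\mcA$. Stable filtrations of $E'$ and $E''$ combine to a chain of $E$. By Proposition \ref{prop:link}, moves preserve the sum of the classes of the factors in $b$. So $p_b(E)=p_b(E')+p_b(E'')$ by Lemma \ref{lem:moves}. For any object $E$ we have $p_b(E)=\sum_j(-1)^jp_b(H^j(E))$, so $p_b$ descends to $K_0(\mcD)=K_0(\mcA)$. The first assertion can now be checked on stable objects, where it is clear.

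For the second, we may rotate so that $t=0$. On $\mcA$, the additive function $Z_c$ takes values in the convex cone $\{\Im z>0\}\cup\bR_{\leq0}$, which contains no line. It vanishes exactly on the objects without stable factors in $c$. Hence $\mcD_b\cap\mcA$, the common zero locus of the $Z_c$ with $c\neq b$, is a Serre subcategory. Finally, $\mcD_b$ consists of the objects with cohomology in $\mcD_b\cap\mcA$, so it is thick.
\end{proof}

\subsection{Matching phases}\label{sec:phases}
The following is an elementary variant of the gluing construction of \cite{CP}.

\begin{lem}\label{lem:glue}
Let $\mcC$ be a class of objects, partitioned into subclasses closed under shifts. Let $\psi\colon\mcC\to\bR$ satisfy $\psi(F[1])=\psi(F)+1$, and let $W\in\Hom(\Lambda,\bC)$. Assume the following.
\begin{enumerate}
\item There is $C>0$ with $W(F)\in\bR_{>0}e^{\ii\pi\psi(F)}$ and $\|v(F)\|\leq C|W(F)|$ for all $F\in\mcC$.
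\item If $F,F'\in\mcC$ and $\Hom(F,F')\neq0$, then $\psi(F')\geq\psi(F)$. If moreover they lie in different subclasses, then $\psi(F')\geq\psi(F)+1$.
\item Every object $E$ has a filtration with factors $F_1,\dots,F_k\in\mcC$, such that $\psi$ is non-increasing on the factors belonging to any one subclass.
\end{enumerate}
Let $\mcQ(t)$ be the extension closure of $\psi^{-1}(t)$. Then $\tau=(W,\mcQ)$ is a stability condition, and $m_\tau(E)=\sum_i|W(F_i)|$.
\end{lem}
\begin{proof}
Suppose that $\psi(F_i)<\psi(F_{i+1})$ in (3). The two factors lie in different subclasses, so $\Hom(F_{i+1},F_i[1])=0$ by (2). By the octahedral axiom we may interchange them, and (3) continues to hold. After finitely many interchanges, $\psi$ is non-increasing along the filtration. Collecting the factors with equal $\psi$ gives a Harder--Narasimhan filtration and the formula for the mass. The remaining axioms follow from (1) and (2).
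\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
The first assertion is Corollary \ref{cor:serre}. Suppose that $m_\tau=m_\sigma$, and denote this function by $m$. By Lemma \ref{lem:stable}, $\sigma$ and $\tau$ have the same stable objects, hence the same stable triangles and blocks. In a stable triangle $A\to B\to C$, we have
\[
m(C)^2=m(A)^2+m(B)^2-2m(A)m(B)\cos\pi(\phi(B)-\phi(A))
\]
for both $\sigma$ and $\tau$. By (\ref{eq:order}), this determines $\phi(B)-\phi(A)$. The same applies to $\phi(C)-\phi(B)$. Hence $\phi_\tau-\phi_\sigma$ takes a constant value $\delta_b$ on each block $b$. The central charge of $\tau$ agrees with $Z_\delta$ on stable objects, which gives (2). Proposition \ref{prop:link} for $\tau$ says that $g(b,c)+\delta_c-\delta_b\geq1$, which is (1). Moreover, $\delta$ determines $\tau$.

Conversely, let $\delta$ satisfy (1) and (2). Apply Lemma \ref{lem:glue} to the $\sigma$-stable objects, partitioned into blocks, with $W=Z_\delta$ and $\psi=\phi+\delta_b$ on $b$. Its third hypothesis holds for $\sigma$-stable filtrations. We obtain $\sigma_\delta$ with the same mass as $\sigma$ and with the prescribed phases.
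\end{proof}

\begin{ex}
Let $\sigma\in\Stab(\bP^1)$ have the shifts of $\mcO$ and $\mcO(1)$ as its only stable objects. There are two blocks, and non-zero morphisms between them go in one direction only. So the fiber of $\bP m$ through $[\sigma]$ is a half-line. This is the failure of injectivity found in \cite{KKO24}.
\end{ex}

\begin{cor}\label{cor:cy2}
Let $\mcD$ be a Hom-finite triangulated category over a field with Serre functor $[2]$. If $\mcD$ is not an orthogonal sum of two non-zero triangulated subcategories, then $\bP m$ is injective.
\end{cor}
\begin{proof}
Suppose that there is a non-zero morphism of degree $\theta$ from a block $b$ to a block $c\neq b$. By Serre duality, there is one of degree $2-\theta$ from $c$ to $b$. Proposition \ref{prop:link} gives $g(b,c)=g(c,b)=1$, so $\delta_b=\delta_c$ for each $\delta$ in Theorem \ref{thm:fiber}. A non-constant $\delta$ would therefore split $\mcD$ orthogonally.
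\end{proof}

\begin{cor}\label{cor:oneblock}
Suppose that $\sigma$ has only one block, and put $r=\rk\Lambda$. Then the fiber of $\bP m$ through $[\sigma]$ is a point. There are $\sigma$-stable objects $E_0,\dots,E_{2r-2}$ such that the functions $m(E_i)/m(E_0)$, $i\geq1$, are real analytic coordinates on $\Stab(\mcD)/\bC$ near $[\sigma]$.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{thm:fiber}. Let $E$ be stable. By Lemma \ref{lem:stable}, $\log m(E)$ is real analytic near $\sigma$. Its differential sends $W\in\Hom(\Lambda,\bC)$ to $\Re(W(E)/Z(E))$. Suppose that all these differentials vanish on $W$, so that $W(E)=\ii\,t_EZ(E)$ with $t_E\in\bR$. In a stable triangle we get
\[
(t_A-t_B)Z(A)+(t_C-t_B)Z(C)=0.
\]
By (\ref{eq:order}), $Z(A)$ and $Z(C)$ are linearly independent over $\bR$, so $t_A=t_B=t_C$. As there is one block, $W\in\bR\ii Z$. Hence the differentials span a space of dimension $2r-1$, and we choose $E_0,\dots,E_{2r-2}$ giving a basis. The $2r-2$ ratios are $\bC$-invariant and have independent differentials.
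\end{proof}

\section{Injectivity of $\bP m$}

\subsection{Overview}
In this section, $X$ is a smooth projective variety of dimension $n$, and $\mcD=D^b(X)$. The lattice $\Lambda$ is arbitrary unless we specify it.

\begin{thm}[Theorem \ref{thm:A}]\label{thm:inj}
If $\omega_X$ is globally generated, every $\sigma\in\Stab(X)$ has exactly one block. Consequently, $\bP m$ is injective, and the coordinates of Corollary \ref{cor:oneblock} exist at every point.
\end{thm}

We first write the class of the diagonal as a sum of kernels, each of which maps $\mcD$ into a single $\mcD_b$. This step works for any $X$. We then let these kernels act on $H^0(X,\omega_X)$, and deduce that one $\mcD_b$ is the whole category.

\subsection{Decomposing the diagonal}
Fix $\sigma=(Z,\mcP)\in\Stab(X)$ and put $\mcA=\mcP((0,1])$. Fix a very ample line bundle $L$. For $K\in D^b(X\times X)$, write $K(k)\coloneqq\Phi_K(L^k)$. For $M\in\mcD$, we have
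\begin{equation}\label{eq:adj}
\Hom(M,K(k))=\Hom(M\boxtimes L^{-k},K),
\end{equation}
and $(M\boxtimes L^a)(k)$ is a direct sum of copies of $M$ when $k\gg0$.

\begin{thm}[{\cite[Theorem 2.6.1]{AP}}]\label{thm:AP}
Let $\mcB$ be a noetherian heart of a bounded t-structure on $D^b(X)$. Then
\[
\widetilde{\mcB}\coloneqq\{K\in D^b(X\times X):K(k)\in\mcB\text{ for }k\gg0\}
\]
is a noetherian heart of a bounded t-structure on $D^b(X\times X)$.
\end{thm}

The heart $\mcA$ need not be noetherian. We reach it by tilting, as in \cite{Pol}.

\begin{lem}\label{lem:AP}
The category $\widetilde{\mcA}\coloneqq\{K:K(k)\in\mcA\text{ for }k\gg0\}$ is the heart of a bounded t-structure on $D^b(X\times X)$.
\end{lem}
\begin{proof}
Choose $\sigma'=(Z',\mcP')$ with $Z'(\Lambda)\subset\bQ+\ii\bQ$ and $d(\sigma,\sigma')<1/4$. The heart $\mcB=\mcP'((-1/2,1/2])$ is noetherian by \cite[Proposition 5.0.1]{AP}, applied to the rotation of $\sigma'$ with central charge $\ii Z'$. Since $\mcA$ lies in the extension closure $\langle\mcB[1],\mcB\rangle$, there is a torsion pair $(\mcT,\mcF)$ in $\mcB$ with $\mcA=\langle\mcF[1],\mcT\rangle$.

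Let $\widetilde{\mcT}\subset\widetilde{\mcB}$ consist of the $K$ with $K(k)\in\mcT$ for $k\gg0$. It is closed under quotients and extensions. As $\widetilde{\mcB}$ is noetherian, it is part of a torsion pair $(\widetilde{\mcT},\widetilde{\mcF})$. For $M\in\mcT$, we have $M\boxtimes L^{-k}\in\widetilde{\mcT}$. By (\ref{eq:adj}), each $K\in\widetilde{\mcF}$ therefore satisfies $K(k)\in\mcF$ for $k\gg0$. So the tilted heart $\langle\widetilde{\mcF}[1],\widetilde{\mcT}\rangle$ is contained in $\widetilde{\mcA}$.

Conversely, let $K\in\widetilde{\mcA}$ have cohomology objects $K^j$ with respect to the tilted heart. For $k\gg0$, the $K^j(k)$ are the $\mcA$-cohomology objects of $K(k)$, so they vanish for $j\neq0$. By (\ref{eq:adj}) and Section \ref{sec:gen}, $K^j=0$ for $j\neq0$.
\end{proof}

\begin{prop}\label{prop:diagonal}
There are finitely many objects $K_j\in D^b(X\times X)$ and blocks $b_j$ such that $\Phi_{K_j}(\mcD)\subset\mcD_{b_j}$ and
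\[
[\mcO_\Delta]=\sum_j[K_j]\quad\text{in }K_0(X\times X).
\]
\end{prop}
\begin{proof}
For a block $b$, let $\widetilde{\mcA}_b\subset\widetilde{\mcA}$ consist of the $K$ with $K(k)\in\mcD_b$ for $k\gg0$. A short exact sequence in $\widetilde{\mcA}$ yields short exact sequences in $\mcA$ for $k\gg0$. By Corollary \ref{cor:serre}, $\widetilde{\mcA}_b$ is a Serre subcategory. For $K\in\widetilde{\mcA}_b$, we have $\Phi_K(\mcD)\subset\mcD_b$, because $\mcD_b$ is thick and the $L^k$ with $k\gg0$ split-generate $\mcD$.

The objects of $\widetilde{\mcA}$ having a finite filtration with factors in $\bigcup_b\widetilde{\mcA}_b$ again form a Serre subcategory. The complexes with cohomology in it form a thick subcategory of $D^b(X\times X)$. This thick subcategory contains $M\boxtimes L^a$ for every stable $M\in\mcA$ and every $a\in\bZ$, hence for every $M\in\mcD$. By Section \ref{sec:gen}, it contains $\mcO_\Delta$. Thus $\mcO_\Delta$ has a filtration whose factors $K_j$ are shifts of objects of $\bigcup_b\widetilde{\mcA}_b$.
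\end{proof}

\subsection{Sections of the canonical bundle}
Recall that the top Hochschild homology group of $X$ is
\[
\HH_n(X)=\Hom_{X\times X}(\Delta_*\omega_X^{-1},\mcO_\Delta)=H^0(X,\omega_X).
\]
As a morphism of kernels, a section $s$ induces the multiplication maps $s_E\colon E\otimes\omega_X^{-1}\to E$. Every $K\in D^b(X\times X)$ induces a linear endomorphism $K_*$ of $\HH_n(X)$ \cite{CW}. We use two of its properties.
\begin{itemize}
\item[(H1)] By its definition in \cite{CW}, the morphism $K_*(s)\colon\Delta_*\omega_X^{-1}\to\mcO_\Delta$ factors through the counit $K\circ K^R\to\mcO_\Delta$, where $K^R$ is the kernel of the right adjoint of $\Phi_K$. So $K_*(s)_E$ factors through $\Phi_K(\Phi_{K^R}(E))$.
\item[(H2)] Under the modified Hochschild--Kostant--Rosenberg isomorphism, $K_*$ is the cohomological transform given by the Mukai vector of $K$ \cite[Theorem 1.2]{MS}. So $K_*$ depends additively on $[K]\in K_0(X\times X)$, and $(\mcO_\Delta)_*$ is the identity.
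\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
For a block $b$, let $V_b\subset H^0(X,\omega_X)$ be the subspace of sections $s$ such that, for every $E$, the map $s_E$ factors through an object of $\mcD_b$. Take $K_j$ as in Proposition \ref{prop:diagonal}. For any section $s$, we have $s=\sum_jK_{j*}(s)$ by (H2), and $K_{j*}(s)\in V_{b_j}$ by (H1). Hence the $V_b$ span $H^0(X,\omega_X)$.

If $s\in V_b$ does not vanish at a point $x$, then $s_{\mcO_x}$ is an isomorphism. So $\mcO_x$ is a direct summand of an object of $\mcD_b$, and thus $\mcO_x\in\mcD_b$. Since $X$ is irreducible, any two non-zero sections are both non-zero at some point. As $\mcD_b\cap\mcD_c=0$ for $b\neq c$, only one $V_b$ can be non-zero. Therefore $V_b=H^0(X,\omega_X)$ for some $b$.

All the maps $s_E$ now vanish in the Verdier quotient $\mcD/\mcD_b$. Put $C_s=\Cone(s\colon\omega_X^{-1}\to\mcO_X)$. In $\mcD/\mcD_b$, every object $E$ is a direct summand of $E\otimes C_s$. Choose sections $s_1,\dots,s_l$ without a common zero. By iteration, $E$ is a direct summand of
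\[
E\otimes C_{s_1}\otimes\cdots\otimes C_{s_l}
\]
in $\mcD/\mcD_b$. This object is zero, since the Koszul complex of $s_1,\dots,s_l$ is exact. As $\mcD_b$ is thick, we get $\mcD_b=\mcD$, so $b$ is the only block. The remaining assertions follow from Corollary \ref{cor:oneblock}.
\end{proof}

\subsection{Arbitrary smooth projective varieties}
In this subsection, we put no condition on $\omega_X$, and we take $\Lambda=\Knum(X)$.

\begin{cor}\label{cor:polyhedron}
Every $\sigma\in\Stab(X)$ has at most $\rk\Knum(X)$ blocks. The fiber of $\bP m$ through $[\sigma]$ is homeomorphic to the convex polyhedron
\[
\{\delta\in\bR^{\Bl(\sigma)}:\delta_b-\delta_c\leq g(b,c)-1\text{ for }b\neq c\}/\bR\cdot(1,\dots,1).
\]
\end{cor}
\begin{proof}
By Proposition \ref{prop:diagonal}, $[E]=\sum_j[\Phi_{K_j}(E)]$ for every $E$. Applying $p_b$ gives
\[
p_b(E)=\sum_{j\colon b_j=b}[\Phi_{K_j}(E)].
\]
The functors $\Phi_{K_j}$ have adjoints, so they preserve numerically trivial classes. Hence the $p_b$ descend to orthogonal idempotents of $\Knum(X)$. These are non-zero, because $Z$ does not vanish on stable objects. This bounds the number of blocks, and it shows that condition (2) of Theorem \ref{thm:fiber} always holds. Finally, $d(\sigma_\delta,\sigma_{\delta'})=\max_b|\delta_b-\delta'_b|$.
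\end{proof}

\begin{prop}\label{prop:sod}
Let $D^b(X)=\langle\mcD_1,\dots,\mcD_k\rangle$ be a semiorthogonal decomposition with $k\geq2$ non-zero components. If each $\mcD_i$ has a stability condition $\sigma_i=(Z_i,\mcP_i)$ with respect to $\Knum(\mcD_i)$, then $\bP m$ is not injective.
\end{prop}
\begin{proof}
Let $G$ be a split generator of $D^b(X)$, and let $A\in\mcP_i((0,1])$. Using Serre duality and the two adjoints of the inclusion of $\mcD_i$, we see that $\Hom(G,A[j])$ vanishes outside a finite range of $j$ independent of $A$. By the proof of Lemma \ref{lem:generation}, the cohomology sheaves of $A$ lie in a finite range of degrees independent of $A$. So the phase differences of all non-zero morphisms between stable objects of the various $\sigma_i$ are bounded below.

Take real numbers $t_1,\dots,t_k$ with all $t_{i+1}-t_i$ sufficiently large. Lemma \ref{lem:glue} applies to the stable objects of the $\sigma_i$, with $\psi=\phi_{\sigma_i}+t_i$ and $W=\bigoplus_ie^{\ii\pi t_i}Z_i$. The mass of the resulting stability condition does not depend on the $t_i$, whereas its phase differences do.
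\end{proof}

By \cite{Li,LLL,Che} and Orlov's decompositions, this applies to projective bundles of positive relative dimension, and to blow-ups along smooth centers of codimension at least two.

\section{The Hilbert metric on the image of $\bP m$}

\subsection{Overview}
Let $X$ be a smooth projective variety, and let $\Lambda$ be arbitrary.

\begin{dfn}[{\cite[Definition 2.7, Proposition 2.13]{HLR25}}]\label{def:mH}
A stability condition $\sigma$ has a \emph{mass-Hom bound} if for every $G\in D^b(X)$ there is $C>0$ such that $\hom^*(G,E)\leq Cm_\sigma(E)$ for all $E$.
\end{dfn}

This property is preserved at finite distance $d_m$. So the set $\Stab^{\mathrm{mH}}(X)$ of such stability conditions is a union of connected components.

\begin{thm}[Theorem \ref{thm:B}]\label{thm:emb}
If $\omega_X$ is globally generated, then $d_m$ is a complete generalized metric on $\Stab^{\mathrm{mH}}(X)/\bC$ which induces the usual topology.
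\end{thm}

The main step is a gap result: two stability conditions with the same central charge coincide if they agree on a generator and their masses are uniformly close. We then use it to find limits of Cauchy sequences.

\subsection{Matching stability conditions with close masses}

\begin{lem}\label{lem:image}
Let $\sigma=(Z,\mcP)$ be a stability condition, and let $K$ be the image of a morphism $M'\to M$ in $\mcP((0,1])$. Then $m_\sigma(K)\leq2m_\sigma(M')+2m_\sigma(M)$.
\end{lem}
\begin{proof}
A subobject $U$ of a semistable object $F$ in this heart satisfies $\Im Z(U)\leq\Im Z(F)$ and $-\Re Z(U)\leq\max\{0,-\Re Z(F)\}$. Intersecting with the Harder--Narasimhan filtration of $M$, we get $\Im Z(U)-\Re Z(U)\leq2m_\sigma(M)$ for every $U\subset M$. Dually, $\Im Z(Q)+\Re Z(Q)\leq2m_\sigma(M')$ for every quotient $Q$ of $M'$. Let $U\subset K$ be the part with phases greater than $1/2$, and let $Q=K/U$. Then $m_\sigma(U)\leq\Im Z(U)-\Re Z(U)$ and $m_\sigma(Q)\leq\Im Z(Q)+\Re Z(Q)$, and the lemma follows.
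\end{proof}

Given $\sigma$ and $\tau$, we call an object \emph{common} if it is stable for both, with the same phase.

\begin{prop}\label{prop:gap}
Let $G$ be a split generator of $D^b(X)$, and let $C>0$. There is $\epsilon>0$ such that any $\sigma,\tau\in\Stab(X)$ with the following properties are equal.
\begin{enumerate}
\item They have the same central charge $Z$.
\item $G$ is a direct sum of common objects.
\item $\hom^*(G,E)\,m_\sigma(G)\leq C\min\{m_\sigma(E),m_\tau(E)\}$ for all $E$.
\item $e^{-\epsilon}m_\sigma\leq m_\tau\leq e^{\epsilon}m_\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N$ be as in Lemma \ref{lem:generation}, and put $\eta=\sqrt{2e^\epsilon(e^\epsilon-1)}$. Choose $\epsilon$ so small that
\[
e^\epsilon<3/2,\qquad 4\eta N^2C\leq1/2.
\]
By (1) and (2), $m_\sigma(G)=m_\tau(G)$. So the hypotheses are symmetric in $\sigma$ and $\tau$. They are also invariant under a simultaneous rotation.

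\medskip
\noindent\emph{Step 1. If $E$ is $\sigma$-stable of phase $\phi$, then its $\tau$-stable factors with phases in $(\phi-1/2,\phi+1/2)$ have total mass at least $|Z(E)|/2$.}

We may assume that $\phi=1/2$. Let $\mcA_\sigma$ and $\mcA_\tau$ be the hearts for the interval $(0,1]$, with cohomology functors $H^k_\sigma$ and $H^k_\tau$. The functions
\[
r_k(M)\coloneqq\Im Z(H^k_\tau(M))
\]
are non-negative and subadditive on exact triangles. For $M\in\mcA_\sigma$, put
\[
\alpha(M)\coloneqq\sum_{k\text{ odd}}r_k(M),\qquad \beta(M)\coloneqq\sum_{k\text{ even},\ k\neq0}r_k(M).
\]

We first show that
\begin{equation}\label{eq:odd}
\alpha(M)\leq\eta\,m_\sigma(M)\qquad(M\in\mcA_\sigma).
\end{equation}
By subadditivity, we may assume that $M$ is $\sigma$-stable. Write $Z(M)=\mu u$, and write the central charges of its $\tau$-stable factors as $\mu_iu_i$, where $\mu,\mu_i>0$ and $|u|=|u_i|=1$. Since $\sum_i\mu_iu_i=\mu u$, property (4) gives
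\[
\sum_i\mu_i|u_i-u|^2=2\Big(\sum_i\mu_i-\mu\Big)\leq2(e^\epsilon-1)\mu.
\]
A factor contributing to $\alpha(M)$ has $\Im u_i\leq0\leq\Im u$. Its contribution is $\mu_i|\Im u_i|\leq\mu_i|u_i-u|$. Now (\ref{eq:odd}) follows from the Cauchy--Schwarz inequality.

Extend $\beta$ to all objects by $\beta(F)\coloneqq\sum_j\beta(H^j_\sigma(F))$. It is shift invariant and additive on direct sums. We claim that for each exact triangle $A\to F\to B$,
\begin{equation}\label{eq:even}
\beta(F)\leq\beta(A)+\beta(B)+4\eta\,(m_\sigma(A)+m_\sigma(B)).
\end{equation}
Break the long exact sequence in $\mcA_\sigma$ into short exact sequences
\[
K_j\hookrightarrow H^j_\sigma(A)\twoheadrightarrow I_j,\qquad
I_j\hookrightarrow H^j_\sigma(F)\twoheadrightarrow J_j,\qquad
J_j\hookrightarrow H^j_\sigma(B)\twoheadrightarrow K_{j+1}.
\]
Subadditivity of the $r_k$ gives
\[
r_k(H^j_\sigma(F))\leq r_k(H^j_\sigma(A))+r_{k+1}(K_j)+r_k(H^j_\sigma(B))+r_{k-1}(K_{j+1}).
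\]
Summing over all $j$ and all even $k\neq0$, we get $\beta(F)\leq\beta(A)+\beta(B)+2\sum_j\alpha(K_j)$. The object $K_j$ is the image of $H^{j-1}_\sigma(B)\to H^j_\sigma(A)$. So (\ref{eq:even}) follows from (\ref{eq:odd}) and Lemma \ref{lem:image}.

By (2), $\beta(G)=0$. Each of the $N$ factors in Lemma \ref{lem:generation} thus has $\beta=0$, and by (3) it has $\sigma$-mass at most $Cm_\sigma(E)$. Applying (\ref{eq:triangle}) and (\ref{eq:even}) along the filtration, we obtain
\[
\beta(E)\leq4\eta N^2C\,m_\sigma(E)\leq|Z(E)|/2.
\]
On the other hand, $|Z(E)|=\Im Z(E)=r_0(E)+\beta(E)-\alpha(E)$. Hence $r_0(E)\geq|Z(E)|/2$. This proves Step 1, since $r_0(E)$ is at most the total mass of the $\tau$-stable factors with phases in $(0,1)$.

\medskip
\noindent\emph{Step 2. Every object which is stable for $\sigma$ or for $\tau$ is common.}

Otherwise, by (\ref{eq:finite}), there is a counterexample $E$ with $|Z(E)|$ minimal. By symmetry, we may assume that $E$ is $\sigma$-stable, say of phase $\phi$. Let $E_1,\dots,E_k$ be its $\tau$-stable factors, with phases $\psi_1\geq\cdots\geq\psi_k$. Their total mass is less than $\frac32|Z(E)|$. Call $E_i$ \emph{heavy} if $|Z(E_i)|\geq|Z(E)|$. At most one factor is heavy, and by Step 1 its phase lies in $(\phi-1/2,\phi+1/2)$. The other factors are common, by minimality.

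If $k=1$, then $E$ is $\tau$-stable, $\psi_1\in\phi+2\bZ$ and $|\psi_1-\phi|<1/2$. So $E$ is common, a contradiction. Let $k\geq2$. If $E_1$ is not heavy, then $E_1\to E$ is a non-zero morphism between non-isomorphic $\sigma$-stable objects, so $\psi_1<\phi$. Similarly, if $E_k$ is not heavy, then $\psi_k>\phi$. These inequalities cannot both hold, so exactly one of $E_1$ and $E_k$ is heavy. Then all $\psi_i$ lie in $(\phi-1/2,\phi)$, or all lie in $(\phi,\phi+1/2)$. This contradicts $\sum_iZ(E_i)=Z(E)$.

\medskip
By Step 2, $\sigma$ and $\tau$ have the same slicing.
\end{proof}

\subsection{Limits of Cauchy sequences}

\begin{prop}\label{prop:cauchy}
Suppose that $D^b(X)$ has no non-trivial semiorthogonal decomposition. Then every $d_m$-Cauchy sequence in $\Stab^{\mathrm{mH}}(X)/\bC$ has a subsequence which converges in the usual topology.
\end{prop}
\begin{proof}
Let $[\sigma_n]$ be the sequence, with central charges $Z_n$. Dropping finitely many terms, we may assume that all distances $d_m(\sigma_n,\sigma_l)$ are finite. Fix a split generator $G_0$, and normalize so that $m_{\sigma_n}(G_0)=1$. The functions $\log m_{\sigma_n}$ on non-zero objects are then uniformly Cauchy. In particular, the $m_{\sigma_n}$ are bounded above and below by fixed positive multiples of $m_{\sigma_1}$. Hence the $Z_n$ are bounded, and the $\sigma_n$ have a common support constant.

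Pass to a subsequence with $Z_n\to Z$. Lemma \ref{lem:deform} gives $\tau_n$ with central charge $Z$ and $d(\sigma_n,\tau_n)\to0$. The functions $\log m_{\tau_n}$ are also uniformly Cauchy. The $\tau_n$ have a common support constant $C_0$, and they satisfy mass-Hom bounds with constants independent of $n$.

All values of the $m_{\tau_n}$ lie in the additive monoid generated by
\[
\{|Z(\lambda)|:\lambda\in\Lambda,\ \|\lambda\|\leq C_0|Z(\lambda)|\}.
\]
This monoid has finitely many elements in each bounded interval. So there is $n_0$ such that, for $n,l\geq n_0$, we have $m_{\tau_n}(G_0)\leq2$ and
\[
m_{\tau_n}(E)\leq2\quad\Longrightarrow\quad m_{\tau_l}(E)=m_{\tau_n}(E).
\]
By Lemma \ref{lem:stable}, the $\tau_n$ with $n\geq n_0$ have the same stable objects of mass at most $2$. In particular, the $\tau_{n_0}$-stable factors $F_1,\dots,F_k$ of $G_0$ are stable for all of them.

As the central charge is fixed, each $\phi_{\tau_n}(F_i)$ is constant modulo $2\bZ$. Rotate $\sigma_n$ and $\tau_n$ by an even integer so that $\phi_{\tau_n}(F_1)$ is constant. After passing to a subsequence, each sequence $\phi_{\tau_n}(F_i)$ is constant or tends to $\pm\infty$.

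Suppose that they are not all constant. Then there is a partition $\{1,\dots,k\}=I\sqcup J$ into non-empty sets such that $\phi_{\tau_n}(F_i)-\phi_{\tau_n}(F_j)\to+\infty$ for $i\in I$ and $j\in J$. Thus $\Hom(F_i,F_j[l])=0$ for all $l\in\bZ$. The thick subcategories generated by the two collections are semiorthogonal, and together they split-generate $D^b(X)$. Since $D^b(X)$ is idempotent complete, they form a semiorthogonal decomposition, contrary to our assumption.

Hence the split generator $G=\bigoplus_iF_i$ is a direct sum of common objects for any two terms $\tau_n,\tau_l$ of the subsequence. Condition (3) of Proposition \ref{prop:gap} holds with a constant independent of $n$ and $l$, and condition (4) holds when $n$ and $l$ are large. So $\tau_n$ is eventually equal to a fixed $\tau\in\Stab^{\mathrm{mH}}(X)$, and $\sigma_n\to\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
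By Theorem \ref{thm:inj}, $d_m$ separates points, so it is a generalized metric. Since $d_m\leq2d$, convergence in the usual topology implies convergence for $d_m$. By \cite{KO}, $D^b(X)$ has no non-trivial semiorthogonal decomposition. Proposition \ref{prop:cauchy} therefore shows that $d_m$ is complete.

Suppose that $d_m(\sigma_n,\sigma)\to0$. By Proposition \ref{prop:cauchy}, every subsequence of $[\sigma_n]$ has a further subsequence converging in the usual topology to some $[\tau]$. Then $d_m(\sigma,\tau)=0$, so $[\tau]=[\sigma]$. Hence $[\sigma_n]\to[\sigma]$ in the usual topology, and the two topologies agree.
\end{proof}

Finally, $\bP m$ is an isometry from $d_m$ to the Hilbert metric, and a complete subspace is closed. This gives the last sentence of Theorem \ref{thm:B}.

\begin{thebibliography}{KKO25}

\bibitem[Abo10]{Abo}
M.~Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES \textbf{112} (2010).

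\bibitem[AP06]{AP}
D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006).

\bibitem[Bay19]{Bay}
A.~Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. \textbf{375} (2019).

\bibitem[BDL20]{BDL}
A.~Bapat, A.~Deopurkar and A.~M.~Licata, \emph{A Thurston compactification of the space of stability conditions}, arXiv:2011.07908.

\bibitem[Bri07]{Bri}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007).

\bibitem[BV03]{BvdB}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem[Che26]{Che}
Y.~Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

\bibitem[CP10]{CP}
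J.~Collins and A.~Polishchuk, \emph{Gluing stability conditions}, Adv. Theor. Math. Phys. \textbf{14} (2010).

\bibitem[CW10]{CW}
A.~C\u{a}ld\u{a}raru and S.~Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. \textbf{16} (2010).

\bibitem[Deo25]{Deo}
A.~Deopurkar, \emph{The Thurston compactification of the stability manifold of a generic analytic K3 surface}, preprint, 2025.

\bibitem[DLR10]{DLR}
M.~Duchin, C.~J.~Leininger and K.~Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. \textbf{182} (2010).

\bibitem[HR25]{HLR25}
D.~Halpern-Leistner and A.-A.~Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem[HR26]{HLR26}
D.~Halpern-Leistner and A.-A.~Robotis, \emph{Properties of deformed mass and phase functions}, arXiv:2606.00396.

\bibitem[Ike21]{Ike}
A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. \textbf{244} (2021).

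\bibitem[KKO24]{KKO24}
K.~Kikuta, N.~Koseki and G.~Ouchi, \emph{Thurston compactifications of spaces of stability conditions on curves}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[KKO25]{KKO25}
K.~Kikuta, N.~Koseki and G.~Ouchi, \emph{Stability conditions on K3 surfaces via mass of spherical objects}, arXiv:2504.12253.

\bibitem[KO15]{KO}
K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem[Li26]{Li}
C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem[LLL+26]{LLL}
C.~Li, Z.~Liu, Z.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[MS09]{MS}
E.~Macr\`i and P.~Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, with an appendix by S.~Mehrotra, Int. Math. Res. Not. (2009).

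\bibitem[Orl09]{Orl}
D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Pol07]{Pol}
A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

\bibitem[Thu98]{Thu}
W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
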